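# Global Existence and Weak-Strong Uniqueness for Coupling of Scaled Mean Curvature Flow and Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the gradient flow that couples a mean curvature flow, scaled by a concentration dependent surface tension, to nonlinear diffusion on the moving hypersurface. The result holds in every dimension and for initial sets of finite perimeter, and the surface tension may degenerate. Wherever the tension is positive, the surfaces are integer rectifiable and the velocity law holds almost everywhere. Every weak solution agrees with the classical one as long as the latter is smooth and embedded. We also determine the long-time behavior. The surface vanishes in finite time if the tension is bounded away from zero, and its area tends to zero if the tension stays positive. It comes to rest exponentially fast if the tension vanishes at a finite concentration.

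## 1 Introduction

We construct solutions that exist for all times, across singularities and changes of topology, for the system
$$V=g(c)H,\tag{1.1a}$$
$$\partial^\square c=\Delta_\Gamma G'(c)+cHV,\tag{1.1b}$$
where $g(c):=G(c)-cG'(c)$. The unknowns are a moving closed hypersurface $\Gamma\subset\mathbb R^{d+1}$ with outer normal $\nu$ and a concentration $c$ on it. We write $V$ for the normal velocity, $H=-\operatorname{div}_\Gamma\nu$ for the mean curvature and $\partial^\square$ for the time derivative along normal trajectories. The convex function $G$ is an energy density and $g$ is the surface tension. For a smooth solution and any smooth $F$, the transport theorem gives
$$\frac{d}{dt}\int_{\Gamma}F(c)=-\int_\Gamma \Big((F-cF')\,gH^2+F''G''\,|\nabla_\Gamma c|^2\Big).\tag{1.2}$$
The choices $F=c$, $F=1$ and $F=G$ show that mass is conserved and that area and energy decrease. Localized versions of (1.2) are the basis of this work.

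Abels, Bürger and Garcke proved short-time existence for (1.1) in [1]. In [2] they explained its gradient flow structure and showed that convexity and embeddedness can be lost and that a sphere may exist forever. They also raised the question whether the concentration can stop or slow down the shrinking [2, Section 1.2]. Elliott, Garcke and Kovács [7] proved convergence of a finite element method as long as the solution is smooth. We know of no existence result beyond the first singularity.

For the usual mean curvature flow, global varifold solutions go back to Brakke [4], Ilmanen [14] and Evans and Spruck [8]. Stuvard and Tonegawa [21] combine Brakke's inequality with an equation for the enclosed sets. Weak-strong uniqueness was obtained by Fischer, Hensel, Laux and Simon [9] and by Hensel and Laux [12]. Surface tensions that are prescribed functions on the ambient space are treated in [10, 15]. In (1.1), by contrast, the coefficient of the curvature is an unknown. It is defined only on the surface and has no a priori modulus of continuity. There is no comparison principle. Moreover, one of the two equations always degenerates: since $g'=-cG''$, either $g$ has a zero or $cG''$ is integrable at infinity.

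We obtain three results, all in arbitrary dimension and without smallness, symmetry or convexity of the data.

* **Existence** (Theorem 3.8). A global weak solution exists for every bounded set of finite perimeter with an integrable concentration. Equation (1.1a) holds almost everywhere, with the pointwise mean curvature of a $C^2$-rectifiable set. No convergence of energies is assumed.
* **Weak-strong uniqueness** (Theorem 4.2). Smooth embedded solutions are unique and stable among all weak solutions.
* **Long-time behavior** (Theorem 5.2). The concentration can stop the shrinking if and only if $g$ has a zero. This answers the question from [2] about stopping, in the class of weak solutions.

The solution concept has the following limits. As for Brakke flows, higher multiplicity is not excluded. If $g$ has a zero, (1.1b) holds in distributions and mass is conserved, but we claim no rectifiability for the part of the surface with zero tension, which is at rest. If $g$ has no zero, mass can concentrate on null sets, as it does when a sphere collapses, and (1.2) does not bound the flux $cV$. In that case (1.1b) is expressed by local entropy inequalities and a bound on the total mass, as in Winkler's generalized solutions for chemotaxis [22]. This formulation does not exclude that lost mass returns later.

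The construction is a splitting scheme. In Section 3.1 we move the surface with a frozen smooth mobility, using graphs in one more dimension as in [8, 14]. In Section 3.2 we mollify the resulting varifolds and solve for the concentration in the ambient space, in the spirit of diffuse interface methods [19]. This step is designed so that all the identities (1.2) have exact discrete counterparts. A weak artificial diffusion makes the concentration almost constant across the mollified layer, which identifies the mobility in the limit (Section 3.3). Rectifiability follows by applying Allard's compactness theorem to the sublevel sets of the concentration, on which the tension is bounded below. Section 3.4 derives the pointwise velocity law, and Section 3.5 contains the existence theorem. Sections 4 and 5 treat uniqueness and long-time behavior. The results we use from geometric measure theory are stated in the appendix.

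## 2 Preliminaries

### 2.1 Energy Densities and Initial Values

**Assumptions 2.1.**

(i) Let $d\ge1$, $n:=d+1$ and $0\le c_-<c_*\le\infty$, and let $I$ be the compact interval $[c_-,c_*]$. The function $G$ is smooth on $I\cap\mathbb R$, with $D:=G''>0$ there. We have $g>0$ on $[c_-,c_*)$, and $g(c_*)=0$ if $c_*<\infty$.

(ii) The set $E_0\subset\mathbb R^n$ is bounded and has finite perimeter $A_0$. The Borel function $c_0:\partial^*E_0\to I$ has finite mass $m_0:=\int_{\partial^*E_0}c_0\,d\mathcal H^d$.

The function $g$ is strictly decreasing and extends continuously to $I$. There are three cases:

* **(N)** nondegenerate: $c_*=\infty$ and $g(\infty)>0$, for example $G=1+e^{-c}$;
* **(D)** degenerate: $c_*=\infty$ and $g(\infty)=0$, for example $G=c^{-\alpha}$ with $\alpha,c_->0$;
* **(S)** saturating: $c_*<\infty$, for example $G=1+c\log c$ with $0<c_-<c_*=1$.

The parabolicity conditions of [1] correspond to (N) and (D). Superlinear densities lead to (S).

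### 2.2 Geometric Setting

We describe a surface with a concentration by a measure in the variables $(x,\nu,c)\in Z:=\mathbb R^n\times\mathbb S^d\times I$. Such graph measures go back to Hutchinson [13]; see also [5]. The initial measure $\Lambda_0$ is the image of $\mathcal H^d\llcorner\partial^*E_0$ under $x\mapsto(x,\nu_{E_0}(x),c_0(x))$.

**Notations 2.2.** We put $P:=\mathrm{Id}-\nu\otimes\nu$ and $\operatorname{div}_PX:=P:\nabla X$. For functions of $(t,x,c)$, the symbol $\nabla$ denotes the partial derivative in $x$. A *test function* is smooth and, if $c_*=\infty$, independent of $c$ beyond some finite value. A test function $\Phi$ is an *entropy* if
$$\Phi\ge0,\qquad \Phi-c\Phi_c\ge0,\qquad \Phi_{cc}\ge0 .$$
A measure $\lambda$ in the variables $(x,\nu)$ is regarded as a varifold with planes $\nu^\perp$. Its weight is its $x$-marginal, and its first variation is $\delta\lambda(X)=\int\operatorname{div}_PX\,d\lambda$.

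Let $\mathcal F$ be the set of test functions $F(c)$ that are nonnegative, nonincreasing and convex. These are entropies. Every test function $f(c)$ is a difference of two elements of $\mathcal F$. To see this, add a large multiple of some $F\in\mathcal F$ with $F\ge1$, and with $-F'\ge1$ and $F''\ge1$ on the support of $f'$.

### 2.3 Weak Formulation

**Definition 2.3.** A *weak solution* consists of

* sets $E_t$ and finite measures $\Lambda_t$ on $Z$, for $t>0$, located in a fixed ball, with $\Lambda_t$ weakly measurable in $t$ and $A(t):=\Lambda_t(Z)$ bounded;
* Borel functions $H$ and $W$ on $(0,\infty)\times Z$, with values in $\mathbb R$ and $\mathbb R^n$, such that $W\cdot\nu=0$, and $gH^2$ and $|W|^2\mathbf 1_{\{c\le L\}}$ are $d\Lambda_t\,dt$-integrable for every finite $L$.

With $V:=g(c)H$, we require the following.

**(W1)** For a.e. $t$ and all smooth $X(x)$, we have $\int X\cdot\nu\,d\Lambda_t=\int_{E_t}\operatorname{div}X\,dx$.

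**(W2)** For a.e. $t$,
$$\int\big(\operatorname{div}_PX+\partial_cX\cdot W+H\nu\cdot X\big)\,d\Lambda_t=0$$
for all test vector fields $X(x,c)$. In cases (D) and (S), $X$ is required to vanish near $c=c_*$.

**(W3)** For all $t$ and all continuous $\varphi(x)$, we have $\int_{E_t}\varphi-\int_{E_0}\varphi=\int_0^t\!\int V\varphi\,d\Lambda_s\,ds$.

**(W4)** For every entropy $\Phi(t,x,c)$ that vanishes for large $t$,
$$\int_0^\infty\!\!\!\int\Big((\Phi-c\Phi_c)gH^2+D\Phi_{cc}|W|^2\Big)d\Lambda_tdt\le\int\Phi(0)\,d\Lambda_0+\int_0^\infty\!\!\!\int\Big(\Phi_t+V\nu\cdot\nabla\Phi-DW\cdot\nabla\Phi_c\Big)d\Lambda_tdt .$$

**(W5)** For a.e. $t$, we have $\int c\,d\Lambda_t\le m_0$.

**(W6)** For a.e. $t$ there are a $d$-rectifiable set $\Gamma_t$, a multiplicity $\theta:\Gamma_t\to\{1,2,\dots\}$ and Borel functions $c_i$ such that, for all bounded Borel $f$,
$$\int_{\{c<c_*\}}f(x,c)\,d\Lambda_t=\int_{\Gamma_t}\sum_{i=1}^{\theta(x)}f(x,c_i(x))\,d\mathcal H^d(x).$$

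Condition (W2) identifies $H$ as the mean curvature and $W$ as $\nabla_\Gamma c$. If $c_*=\infty$, then $\{c=c_*\}$ is a null set by (W5), so (W6) describes the whole surface.

**Remark 2.4.** (i) Cutting off in time turns (W4) into an inequality for the increment of $\int\Phi\,d\Lambda_t$ between almost all times $s<t$, and between $0$ and almost all $t$. In particular, $A$ is nonincreasing and $A\le A_0$, outside a null set of times.

(ii) Smooth embedded solutions satisfy (W4) with equality, by the transport theorem. Conversely, suppose that on some time interval $\Lambda_t$ is given by smoothly moving boundaries $\partial E_t$ with a smooth concentration $c<c_*$. Then (W2) and (W3) yield (1.1a), and (W4) reduces to
$$\iint\Phi_c\,\mathcal R\le0,\qquad \mathcal R:=\partial^\square c-\Delta_\Gamma G'(c)-cHV .$$
Hence $\mathcal R\ge0$. In case (S), $c\varphi(t,x)$ is an entropy for $\varphi\ge0$, so $\mathcal R=0$. In the other cases $\mathcal R=0$ as long as the mass is constant, because $\int\mathcal R$ is the time derivative of the mass.

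## 3 Global Existence

Throughout this section, Assumptions 2.1 hold and $B$ is an open ball containing $E_0$.

### 3.1 The Flow with a Prescribed Mobility

**Proposition 3.1.** *Let $E\subset B$ have finite perimeter, let $b\in C^\infty(\overline B)$ be positive, and let $\tau>0$. For $t\in[0,\tau]$ there are sets $E_t\subset B$, measures $\mu_t$ on $\overline B$ and measures $\lambda_t$ on $\overline B\times\mathbb S^d$, and there is $H\in L^2(d\lambda_tdt)$, such that $\mu_0=|\nabla\chi_E|$, $\mu_\tau=|\nabla\chi_{E_\tau}|$ and the following hold.*

*(i) For a.e. $t$, $\lambda_t$ is an integral varifold with weight $\mu_t$, and for all smooth $X$,*
$$\int X\cdot\nu\,d\lambda_t=\int_{E_t}\operatorname{div}X,\qquad \delta\lambda_t(X)=-\int H\nu\cdot X\,d\lambda_t .$$

*(ii) For all $t$ and all continuous $\varphi$, we have $\int_{E_t}\varphi-\int_E\varphi=\int_0^t\!\int bH\varphi\,d\lambda_sds$.*

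*(iii) For all $0\le s<t\le\tau$ and all smooth $\varphi\ge0$,*
$$\int\varphi\,d\mu_t-\int\varphi\,d\mu_s\le\int_s^t\!\!\int\big(bH\nu\cdot\nabla\varphi-bH^2\varphi\big)\,d\lambda_r\,dr .$$

*Proof.* **Step 1: Smooth graphs.** Shrinking $E$ slightly and mollifying, we find $f_j\in C_c^\infty(B;[0,1])$ with $f_j\to\chi_E$ in $L^1$ and $\int|\nabla f_j|\to\operatorname{Per}E$. With $a(p):=\mathrm{Id}-p\otimes p/(1+|p|^2)$, consider
$$\partial_tw=b\,a(\nabla w):\nabla^2w\ \text{ in }B,\qquad w=0\ \text{ on }\partial B,\qquad w(0)=jf_j .$$
Comparison with affine functions gives $0\le w\le j$ and $w\le\operatorname{Lip}(jf_j)\operatorname{dist}(\cdot,\partial B)$. This bounds $\nabla w$ on $\partial B$. The function $v=\frac12|\nabla w|^2$ solves a linear parabolic equation with no term of order zero and with source
$$(\nabla b\cdot\nabla w)\,a:\nabla^2w-b\,|a^{1/2}\nabla^2w|^2\le\frac{n|\nabla b|^2}{2b}\,v .$$
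Here we used $|a:\nabla^2w|\le\sqrt n\,|a^{1/2}\nabla^2w|$. Thus $\nabla w$ is a priori bounded, and a smooth solution $w_j$ exists on $[0,\tau]$ by [16, Chapter VI].

The graph $\Sigma^j_t\subset\mathbb R^n_x\times\mathbb R_z$ of $w_j$, with upward normal $(\nu',\nu_z)$, moves with normal velocity $bH$ and has fixed boundary. Therefore
$$\mathcal H^n(\Sigma_t^j)+\int_0^t\!\!\int_{\Sigma^j_s}bH^2\le j\int|\nabla f_j|+|B|,\qquad\int_{\Sigma^j_t}\nu_z=|B| .\tag{3.1}$$

**Step 2: Choice of a slab.** For $l=0,\dots,j-1$ let $S_l:=\mathbb R^n\times(l,l+1)$ and
$$p_l:=\mathcal H^n(\Sigma^j_0\cap S_l),\qquad e_l:=\int_l^{l+1}\big|\{jf_j>z\}\triangle E\big|\,dz,$$
$$n_l:=\int_0^\tau\!\!\int_{\Sigma^j_t\cap S_l}\nu_z,\qquad h_l:=\int_0^\tau\!\!\int_{\Sigma^j_t\cap S_l}(1+H^2).$$
The mean of $e_l$ over $l$ is $\|f_j-\chi_E\|_{L^1}$, which tends to zero. By (3.1), the mean of $n_l$ tends to zero, the mean of $h_l$ is bounded, and the mean of $p_l$ is at most $\operatorname{Per}E+o(1)$.

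By lower semicontinuity of the perimeter in the slab, $p_l\ge\operatorname{Per}E-\varepsilon$ whenever $e_l$ is small enough in terms of $\varepsilon$. Hence the mean of $|p_l-\operatorname{Per}E|$ tends to zero as well. Chebyshev's inequality provides $l=l(j)$ with
$$h_l\le C,\qquad |p_l-\operatorname{Per}E|+e_l+n_l\to0 .$$
We subtract $l$ from $w_j$, so that this slab becomes $S:=S_0$.

**Step 3: The limit.** For $\psi\in C_c^1(S)$,
$$\frac d{dt}\int_{\Sigma^j_t}\psi=\int_{\Sigma^j_t}\big(bH(\nu',\nu_z)\cdot\nabla_{x,z}\psi-bH^2\psi\big),\tag{3.2}$$
and the right side is bounded in $L^1(0,\tau)$. By Helly's theorem, along a subsequence $\mathcal H^n\llcorner\Sigma^j_t\to\tilde\mu_t$ in $S$ for every $t$. By Step 2, $\tilde\mu_0=|\nabla\chi_E|\otimes dz$.

Fix $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Let $\mu_t$ be the $x$-marginal of $\zeta(z)\tilde\mu_t$, and let $\lambda^j_t$ be the image of $\zeta\,\mathcal H^n\llcorner\Sigma^j_t$ under $(x,z)\mapsto(x,\nu')$. By Lemma A.1 we may assume
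$$\lambda_t^jdt\to\lambda_tdt,\qquad H\lambda^j_tdt\to H\lambda_tdt .$$
For a.e. $t$ the weight of $\lambda_t$ is $\mu_t$. Since $\nu_z^2\le\nu_z$, we have
$$\int_0^\tau\!\!\int_{\Sigma^j_t\cap S}\nu_z(1+|H|)\le C\sqrt{n_lh_l}\to0 .\tag{3.3}$$
In particular, $\lambda_t$ is carried by unit vectors.

The functions $\chi^j:=\int_{-\infty}^{w_j}\zeta\,dz$, extended by zero outside $B$, satisfy
$$\int\chi^j\operatorname{div}X=\int X\cdot\nu'\,d\lambda_t^j,\qquad\frac d{dt}\int\chi^j\varphi=\int bH\varphi\,d\lambda^j_t .$$
They are therefore bounded in $BV$ and uniformly Hölder continuous in time with values in $L^1$. A subsequence converges in $C([0,\tau];L^1)$. The set $\{0<\chi^j<1\}$ has space-time measure at most $n_l$, so the limit has the form $\chi_{E_t}$. Moreover, $|\nabla\chi_{E_t}|\le\mu_t$ for all $t$. This proves (ii) and the first identity in (i).

The second identity in (i) follows from the divergence theorem on $\Sigma^j_t$ for the field $\zeta(z)(X(x),0)$. Statement (iii) follows from (3.2) with $\psi=\zeta\varphi$ and from Lemma A.1. In both cases the terms containing $\zeta'$ carry a factor $\nu_z$ and vanish by (3.3). Replacing $\mu_\tau$ by the smaller measure $|\nabla\chi_{E_\tau}|$ preserves (iii).

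**Step 4: Integrality.** Pass to a subsequence along which the inner integral in (3.3) tends to zero for a.e. $t$. By Fatou's lemma and Theorem A.2(ii), $\tilde\mu_t$ is integer $n$-rectifiable for a.e. $t$. The divergence theorem for the field $\psi e_z$ gives $\int\partial_z\psi\,d\tilde\mu_t=0$ in the limit, because all other terms contain $\nu_z$. Hence $\tilde\mu_t=\mu_t\otimes dz$.

The measure $\mu_t$ inherits approximate tangent planes with integer multiplicity from this product. It is thus integer $d$-rectifiable [20, Theorem 11.8]. By Theorem A.2(i), $\lambda_t$ is an integral varifold. ∎

### 3.2 The Time Step for the Concentration

We regard $\overline B$ as a subset of a large flat torus $\mathbb T$. Test functions are cut off away from $\overline B$ and extended periodically.

**Notations 3.2.** The scheme depends on numbers $\delta,\tau\in(0,1)$ and $K\in(c_-,c_*)$, on a function $u_0\in C^\infty(\mathbb T;[c_-,K])$, and on a smooth function $\sigma$ on $[c_-,K]$ with
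$$0\le\sigma(c)\le c,\qquad\sigma(K)=0 .$$
Let $\eta$ be the centered Gaussian density on $\mathbb R^n$ with covariance $\delta^2\mathrm{Id}$. For a finite, possibly vector valued measure $\alpha$, define the smooth function $\alpha^\delta$ by
$$\int_{\mathbb T}\psi\,\alpha^\delta dx=\iint\psi(x+y)\eta(y)\,dy\,d\alpha .$$

Put $t_k:=k\tau$. Suppose that $E_{t_k}$ and $u_k\in C^\infty(\mathbb T;[c_-,K])$ are known. We apply Proposition 3.1 on $[t_k,t_{k+1}]$ with the mobility
$$b_k:=\eta*g(u_k)\in[g(K),g(c_-)] .$$
With $\langle f\rangle_k:=\frac1\tau\int_{t_k}^{t_{k+1}}(f\lambda_t)^\delta dt$, we set
$$\rho_k:=|\nabla\chi_{E_{t_k}}|^\delta+\delta,\qquad J_k:=\langle b_kH\nu\rangle_k,\qquad M_k:=\langle P\rangle_k+\delta\big(\langle1\rangle_k+\delta\big)\mathrm{Id}.$$
The rate of loss of area is
$$q_k:=-\frac{\rho_{k+1}-\rho_k}\tau-\operatorname{div}J_k .$$
Proposition 3.1(iii), applied to $\varphi=\eta*\psi$, gives
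$$q_k\ge\langle b_kH^2\rangle_k\ge0 .\tag{3.4}$$

**Lemma 3.3.** *There is $u=u_{k+1}\in C^\infty(\mathbb T;[c_-,K])$ with*
$$\rho_k\frac{u-u_k}\tau+J_k\cdot\nabla u=\operatorname{div}\big(D(u)M_k\nabla u\big)+q_k\sigma(u).\tag{3.5}$$
*For every smooth $\Phi(x,c)$ it satisfies*
$$\begin{aligned}&\int\rho_{k+1}\Phi(\cdot,u)-\int\rho_k\Phi(\cdot,u_k)+\int\rho_kR_k+\tau\int\Big(q_k(\Phi-\sigma\Phi_c)+D\Phi_{cc}\,M_k\nabla u\cdot\nabla u\Big)\\&\qquad=\tau\int\Big(J_k\cdot\nabla\Phi-D\,M_k\nabla u\cdot\nabla\Phi_c\Big).\end{aligned}\tag{3.6}$$
*Here $R_k:=\Phi(\cdot,u_k)-\Phi(\cdot,u)-\Phi_c(\cdot,u)(u_k-u)$, and omitted arguments are $(x,u)$.*

*Proof.* Extend $D$ and $\sigma$ by constants outside $[c_-,K]$. Given $v\in C^0(\mathbb T)$, replace $D(u)$ and $\sigma(u)$ in (3.5) by $D(v)$ and $\sigma(v)$. The resulting linear operator is uniformly elliptic and has a positive coefficient of order zero. It obeys the weak maximum principle and is invertible, and a Hölder norm of the solution is bounded independently of $v$ [11, Chapter 8]. Schauder's fixed point theorem yields a weak solution of (3.5).

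Since $q_k\sigma\ge0$ and $u_k\ge c_-$, we have $u\ge c_-$. Since $\sigma(u)$ is a bounded nonnegative multiple of $K-u$ and $u_k\le K$, we have $u\le K$. Elliptic regularity now gives smoothness.

To obtain (3.6), multiply (3.5) by $\tau\Phi_c(x,u)$, integrate, and use
$$\tau\int\Phi_c\,J_k\cdot\nabla u=\int\Phi\,(\rho_{k+1}-\rho_k+\tau q_k)-\tau\int J_k\cdot\nabla\Phi .\qquad∎$$

If $\Phi$ is an entropy, then $R_k\ge0$. Also $\Phi-\sigma\Phi_c\ge0$, since this is a convex combination of $\Phi$ and $\Phi-c\Phi_c$.

For $t\in(t_k,t_{k+1})$ we write $u:=u_{k+1}$ and $\rho:=\rho_{k+1}$. We introduce the measure $\beta_t:=\lambda_t\otimes\eta\,dy$ in the variables $(x,\nu,y)$ and the functions
$$c:=u(x+y),\qquad W:=P\nabla u(x+y),\qquad b:=b_k(x).$$
Finally, we set
$$\operatorname{osc}(t):=\iiint|u(x+y)-u(x+y')|^2\eta(y)\eta(y')\,dy\,dy'\,d\mu_t(x).$$

**Lemma 3.4.** *We have $\mu_t(\overline B)\le A_0$ and $\int\rho_ku_k\le\int\rho_0u_0$. Moreover, for finite $L$ and $T$,*
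$$\int_0^\infty\!\!\!\int bH^2\,d\beta_tdt\le A_0,\qquad\int_0^\infty\!\!\!\int_{\{c\le L\}}|W|^2d\beta_tdt\le\tau\sum_k\int_{\{u_{k+1}\le L\}}M_k\nabla u_{k+1}\cdot\nabla u_{k+1}\le C_L,\tag{3.7}$$
$$\int_0^\infty\Big(\operatorname{osc}(t)+\int|b-g(c)|^2d\beta_t\Big)dt\le C_K\delta+C_{K,\delta}\,\tau,\tag{3.8}$$
$$\int_0^T\|\rho-\mu_t^\delta\|_{L^1}dt+\tau\sum_{t_k<T}\int\delta\big(\langle1\rangle_k+\delta\big)|\nabla u_{k+1}|\le C_{K,T}\Big(\sqrt\delta+\frac\tau\delta\Big).\tag{3.9}$$
*The constants depend on the parameters of the scheme only as indicated.*

*Proof.* The bounds for $\mu_t$ and $bH^2$ are Proposition 3.1(iii) with $\varphi=1$. The mass bound is (3.6) with $\Phi=c$. For the second part of (3.7), sum (3.6) for some $F\in\mathcal F$ with $DF''\ge1$ on $I\cap[c_-,L]$. Summing (3.6) for $\Phi=\frac12(K-c)^2$ gives
$$\sum_k\int\rho_k|u_{k+1}-u_k|^2+\tau\sum_k\int\delta\big(\langle1\rangle_k+\delta\big)|\nabla u_{k+1}|^2\le C_K .\tag{3.10}$$

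By the Gaussian Poincaré inequality and (3.10),
$$\int_0^\infty\operatorname{osc}\,dt\le2\delta^2\,\tau\sum_k\int\langle1\rangle_k|\nabla u_{k+1}|^2\le C_K\delta .$$
Jensen's inequality gives $\int|b_{k+1}(x)-g(c)|^2d\beta_t\le C_K\operatorname{osc}(t)$. Since $\rho_k\ge\delta$, (3.10) also gives $\sum_k\sup|b_{k+1}-b_k|^2\le C_{K,\delta}$. This proves (3.8).

The second term of (3.9) is bounded by (3.10) and the Cauchy–Schwarz inequality. For the first, let $f:=\rho_{k+1}-\delta-\mu_t^\delta$ with $t\in(t_k,t_{k+1})$. Proposition 3.1(iii) yields
$$f\le-\operatorname{div}\int_t^{t_{k+1}}(b_kH\nu\lambda_s)^\delta ds,\qquad-\int f\le\operatorname{Per}E_{t_k}-\operatorname{Per}E_{t_{k+1}} .$$
Therefore
$$\|f\|_{L^1}=2\int f_+-\int f\le\frac C\delta\int_{t_k}^{t_{k+1}}\!\!\int b_k|H|\,d\lambda_sds+\operatorname{Per}E_{t_k}-\operatorname{Per}E_{t_{k+1}} .$$
Integrating in $t$ and summing over $k$ completes the proof. ∎

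### 3.3 Passage to the Limit

Choose $K_j\uparrow c_*$. Choose $\sigma_j$ such that, on each compact subset of $[c_-,c_*)$, we have $\sigma_j(c)=c$ for large $j$. Choose $u_0^j\to c_0$ in $L^1(\mathcal H^d\llcorner\partial^*E_0)$.

Next choose $\delta_j\to0$, and then $\tau_j\to0$, so small that $\delta_j(K_j+\operatorname{Lip}u_0^j)\to0$ and that the right sides of (3.8) and (3.9), with $T=j$, are at most $g(K_j)^3/j$. Since $b$ and $g(c)$ are at least $g(K_j)$, it follows that
$$\int_0^\infty\!\!\!\int\Big(\big|b^{1/2}-g(c)^{1/2}\big|^2+\big|b^{-1/2}-g(c)^{-1/2}\big|^2\Big)d\beta^j_tdt\to0 .\tag{3.11}$$
Also, $\int\rho^j_0\Phi(\cdot,u^j_0)\to\int\Phi\,d\Lambda_0$ for every Lipschitz function $\Phi(x,c)$, including $\Phi=c$.

Let $\Lambda^j_t$ be the image of $\beta^j_t$ under $(x,\nu,y)\mapsto(x+y,\nu,c)$, a measure on the compact space $\mathbb T\times\mathbb S^d\times I$. Along a subsequence, the following convergences hold on bounded time intervals.

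* We have $\Lambda^j_tdt\to\Lambda_tdt$, where $\Lambda_t$ lives over $\overline B$ and has mass at most $A_0$.
* In the sense of Lemma A.1, $U^j:=\sqrt b\,H$ converges to some $U$. On each set $\{c<L\}$, the field $W^j$ converges to some $W$, and $W\cdot\nu=0$.
* We have $\chi_{E^j_t}\to\chi_{E_t}$ in $L^1$, uniformly in $t$. Indeed, the perimeters are bounded and $|E^j_t\triangle E^j_s|\le C|t-s|^{1/2}$.

Set $H:=U/\sqrt g$ where $g>0$, and $H:=0$ elsewhere. Then $V=\sqrt g\,U$ and $gH^2\le U^2$. The integrability required in Definition 2.3 follows from (3.7).

**Proposition 3.5.** *The limit satisfies* (W1)–(W5).

*Proof.* By (3.11), the approximate velocity $bH=\sqrt b\,U^j$ converges to $V$ in the sense of Lemma A.1. Hence (W1) and (W3) follow from Proposition 3.1.

For (W2), insert $x\mapsto X(x+y,u(x+y))$ into the formula for $\delta\lambda_t$ and average in $y$. This gives
$$\int\big(\operatorname{div}_PX+\partial_cX\cdot W^j+b^{-1/2}U^j\,\nu\cdot X\big)\,d\beta_t^j=0 .$$
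After integration against a function of time, (3.11) allows us to replace $b^{-1/2}$ by $g(c)^{-1/2}$. The field $X/\sqrt g$ is continuous up to $c=c_*$, so we can pass to the limit. A countable dense family of fields $X$ gives a common null set of times.

For (W5), let $j\to\infty$ and then $L\to\infty$ in
$$\int\min(c,L)\,d\Lambda_t^j\le\int\rho^j_0u_0^j+L\|\rho-\mu_t^\delta\|_{L^1}.$$

For (W4), use (3.6) with $\Phi(t_k,\cdot,\cdot)$, discard $R_k$, and sum over $k$. The first two terms add up to
$$-\int\rho^j_0\Phi(0,\cdot,u^j_0)-\int_0^\infty\!\!\!\int\rho\,\Phi_t(t,\cdot,u)\,dx\,dt .$$
By (3.9), this converges to $-\int\Phi(0)d\Lambda_0-\iint\Phi_t\,d\Lambda_tdt$. Again by (3.9), the right sides add up to
$$\iint\big(bH\nu\cdot\nabla\Phi-DW^j\cdot\nabla\Phi_c\big)d\beta^j_tdt+o(1),$$
which converges to the corresponding terms of (W4).

Finally, let $\psi\in C_c([c_-,c_*);[0,1])$. By (3.4) and the choice of $\sigma_j$, the remaining terms add up to at least
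$$\iint\Big(\psi(c)(\Phi-c\Phi_c)|U^j|^2+D\Phi_{cc}|W^j|^2\Big)d\beta_t^jdt-o(1).$$
Apply the lower semicontinuity in Lemma A.1 and let $\psi\uparrow1$. The set $\{c=c_*\}$ does not contribute to the term with $gH^2$, because either it is a null set or $g$ vanishes on it. ∎

**Proposition 3.6.** *The limit satisfies* (W6).

*Proof.* **Step 1: Convergence at fixed times.** Let $\Phi=\varphi(x)F(c)$ with smooth $\varphi\ge0$ and $F\in\mathcal F$. The step functions $t\mapsto\int\rho\,\Phi(\cdot,u)$ are uniformly bounded. By (3.6) and (3.7), the sum of their upward jumps on $[0,T]$ is bounded independently of $j$. They are thus bounded in $BV(0,T)$.

The span of these functions $\Phi$ is dense in $C(\mathbb T\times I)$. By Helly's theorem and (3.9), there is a subsequence such that, for a.e. $t$, the $(x,c)$-marginal of $\Lambda^j_t$ converges to that of $\Lambda_t$. We may also assume that $\operatorname{osc}_j(t)\to0$ for a.e. $t$.

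**Step 2: Removing the mollification.** Fix $L\in(c_-,c_*)$. By (3.7), (3.11) and Fatou's lemma, for a.e. $t$ there is a further subsequence with
$$\int_{\{c\le L\}}(|H|+|W^j|)\,d\beta^j_t\le C .$$
Chebyshev's inequality for $\eta\,dy$ provides points $y_j$ such that $v_j:=u(\cdot+y_j)$ satisfies
$$\int_{\{v_j\le L\}}\big(|H|+|P\nabla v_j|\big)d\lambda^j_t\le3C,\qquad\iint|v_j(x)-u(x+y)|^2\eta(y)\,dy\,d\mu^j_t\le3\operatorname{osc}_j(t).$$
By the second estimate, the image of $\mu^j_t$ under $x\mapsto(x,v_j(x))$ also converges to the $(x,c)$-marginal of $\Lambda_t$.

**Step 3: Sublevel sets.** Let $\mu^a$ be the weight of $\Lambda_t\llcorner\{c<a\}$. For all but countably many $a$, it is the limit of the weights of the integral varifolds $\lambda^j_t\llcorner\{v_j<a\}$. By Theorem A.2(iii) and Step 2,
$$\int_{c_-}^L\big\|\delta(\lambda^j_t\llcorner\{v_j<a\})\big\|(\mathbb R^n)\,da\le C' .$$
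Fatou's lemma and Theorem A.2(ii) show that $\mu^a$ is integer rectifiable for a.e. $a<L$.

Letting $L\uparrow c_*$, we obtain a countable dense set of levels $a$ and a rectifiable set $\Gamma_t$ with $\mu^a=\theta^a\mathcal H^d\llcorner\Gamma_t$. The integers $\theta^a(x)$ are nondecreasing in $a$, and $\theta:=\sup_a\theta^a$ has integral at most $A_0$. We discard the points with $\theta=0$. Then (W6) holds with $c_i(x):=\inf\{a:\theta^a(x)\ge i\}$. ∎

### 3.4 The Pointwise Velocity Law

Definition 2.3 seems to allow coinciding sheets with different curvatures and velocities. We show that this does not happen.

**Proposition 3.7.** *Every weak solution has the following properties.*

*(i) For a.e. $t$, $\mathcal H^d$-almost all of $\Gamma_t$ is covered by countably many $C^2$-hypersurfaces, and $\nu$ is normal to $\Gamma_t$ almost everywhere on $\{c<c_*\}$. The mean curvature vector $\mathbf h$ of these hypersurfaces satisfies*
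$$\int f(c)H\nu\cdot X\,d\Lambda_t=\int f(c)\,\mathbf h\cdot X\,d\Lambda_t$$
*for all $f\in C_c([c_-,c_*))$ and all continuous $X(x)$.*

*(ii) For a.e. $t$ and $\mathcal H^d$-a.e. $x\in\Gamma_t$, either $\mathbf h=0$ or $c_1=\dots=c_\theta$. Thus $g(c)\mathbf h$ is well defined on $\Gamma_t$. For all $t$ and all continuous $\varphi$,*
$$\int_{E_t}\varphi-\int_{E_0}\varphi=\int_0^t\!\!\int_{\partial^*E_s\cap\Gamma_s}\varphi\;g(c)\,\mathbf h\cdot\nu_{E_s}\,d\mathcal H^d\,ds .\tag{3.12}$$

*Proof.* **Ad (i).** Apply (W2) to $f(c)X(x)$, where $f$ vanishes near $c_*$, and write $f(c)=-\int f'(a)\mathbf 1_{\{c<a\}}da$. This gives
$$\int f'(c)\,W\cdot X\,d\Lambda_t=\int f'(a)\int_{\{c<a\}}\big(\operatorname{div}_PX+H\nu\cdot X\big)\,d\Lambda_t\,da .$$
Since $f'$ and $X$ are arbitrary, the $(x,c)$-marginal of $W\Lambda_t\llcorner\{c<c_*\}$ vanishes over Lebesgue null sets of levels. It therefore disintegrates as $\mathbf w_a\,da$, with finite vector measures $\mathbf w_a$ on $\mathbb R^n$. For a.e. $a$,
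$$\delta\big(\Lambda_t\llcorner\{c<a\}\big)(X)=-\int_{\{c<a\}}H\nu\cdot X\,d\Lambda_t+\int X\cdot d\mathbf w_a .$$
By (W6) and Theorem A.2(i), $\Lambda_t\llcorner\{c<a\}$ is an integral varifold. In particular, $\nu$ is normal to $\Gamma_t$.

The measure $\mathbf w_a$ is carried by $\{x\in\Gamma_t:c_i(x)=a\text{ for some }i\}$. This set is $\mathcal H^d$-null for all but countably many $a$. Hence the first term on the right is the absolutely continuous part of the first variation.

Now apply Theorem A.3. The mean curvature vectors of two $C^2$-hypersurfaces agree almost everywhere on their intersection, so $\mathbf h$ does not depend on $a$. We obtain the claimed identity for $f=\mathbf 1_{\{c<a\}}$ and a dense set of levels $a$, which suffices.

**Ad (ii).** The measure $\alpha:=\mathcal H^d\llcorner\Gamma_t\,dt$ on $(0,\infty)\times\mathbb R^n$ is singular with respect to Lebesgue measure. Let $f$ run through a countable family of smooth functions that is dense in $C_c([c_-,c_*))$, and let $l=1,\dots,n$. Consider the $(t,x)$-marginals of
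$$(0,fPe_l)\,\Lambda_tdt\qquad\text{and}\qquad(f,\ fV\nu-f'DW)\,\Lambda_tdt ,$$
as well as the measures $(-\partial_l\chi_E,\ \partial_t\chi_E\,e_l)$, where $\chi_E(t,x):=\chi_{E_t}(x)$.

All their space-time divergences are Radon measures. For the first family this is (W2). For the second, write $f$ as a difference of elements of $\mathcal F$; for each of these the divergence has a sign by (W4). The third family is divergence free.

By Theorem A.4, at $\alpha$-a.e. point the densities of these measures span a space of dimension at most $d+1$. The first family spans $\{0\}\times T_x\Gamma_t$. Modulo this $d$-dimensional space, all densities therefore lie on one line.

By (i), and since $W$ is tangential, the second family reduces to $\sum_if(c_i)\,(1,g(c_i)\mathbf h)$. So the line contains each vector $(1,g(c_i)\mathbf h)$, and these vectors must coincide. As $g$ is injective, the alternative in (ii) follows.

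By (W3) we have $\partial_t\chi_E=v\alpha$ for some function $v$. Let $N$ be a unit normal of $\Gamma_t$ at $x$. Combining the densities of the third family with coefficients $N_l$ gives the vector
$$\big(\mathbf 1_{\partial^*E_t}\,\nu_{E_t}\cdot N,\ vN\big).$$
It must be a multiple of $(1,g(c)\mathbf h)$. Thus $v=\mathbf 1_{\partial^*E_t}\,g(c)\mathbf h\cdot\nu_{E_t}$, which is (3.12). ∎

### 3.5 The Existence Result

**Theorem 3.8.** *Let $d\ge1$ and let $G$ be as in Assumptions 2.1. Let $E_0\subset\mathbb R^{d+1}$ be a bounded set of finite perimeter and let $c_0:\partial^*E_0\to[c_-,c_*]$ be integrable. Then (1.1) has a weak solution on $[0,\infty)$ with these initial values, and it obeys the velocity law (3.12).*

*If $c_*<\infty$, the solution can be chosen such that (1.1b) holds in distributions: for a.e. $t$ and all smooth $\varphi$,*
$$\int c\varphi\,d\Lambda_t=\int c\varphi\,d\Lambda_0+\int_0^t\!\!\int\big(cV\nu-G''(c)W\big)\cdot\nabla\varphi\,d\Lambda_s\,ds .\tag{3.13}$$
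*In particular, mass is then conserved.*

*Proof.* The first part follows from Propositions 3.5, 3.6 and 3.7.

Let $c_*<\infty$. There are uniformly bounded $F\in\mathcal F$ with $F''(c_*)$ arbitrarily large. So (W4) implies $W=0$ almost everywhere on $\{c=c_*\}$, and we may set $W=0$ and $H=0$ everywhere on this set.

For $\varphi\ge0$ the function $c\varphi$ is an entropy. Hence, for a.e. $t$, the right side of (3.13) exceeds the left side by $\int\varphi\,dr_t$ for a nonnegative measure $r_t$ on $\overline B$. We keep this mass as saturated surface at rest. With $\varsigma$ the uniform probability measure on $\mathbb S^d$, put
$$\Lambda_t':=\Lambda_t+c_*^{-1}\,r_t\otimes\varsigma\otimes\delta_{c_*}.$$
Then (3.13) and (W5) hold for $\Lambda'$. Conditions (W1), (W2), (W3) and (W6) are unaffected.

For an entropy $\Phi$, the quotient $\Phi/c$ is nonincreasing in $c$. Therefore
$$\tilde\Phi:=\Phi-\frac c{c_*}\Phi(t,x,c_*)$$
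is again an entropy. It vanishes at $c=c_*$, so (W4) for $\tilde\Phi$ is the same statement for $\Lambda'$ as for $\Lambda$. For $\Phi-\tilde\Phi$, (W4) holds for $\Lambda'$ with equality, by (3.13). ∎

## 4 Weak-Strong Uniqueness

We combine the interface relative entropy of [9, 12] with a relative entropy for the concentration. The latter has a constant slope for large $c$, so the total mass bound (W5) can replace a local conservation law.

Let $\bar\Gamma_t=\partial\bar E_t$, $0\le t\le T$, be a smooth family of embedded hypersurfaces enclosing bounded sets. Suppose that it solves (1.1) together with a smooth concentration $\bar c$ with values in $[c_-,c_*)$.

**Notations 4.1.** Let $s$ be the signed distance to $\bar\Gamma_t$, negative inside, and let $N:=\nabla s$. Choose $s_0\in(0,\frac12)$ such that $s$ is smooth near $\{|s|\le2s_0\}$. Extend $\bar c$, $\bar H$ and $\bar V$ constantly along normals to $\{|s|\le s_0\}$. Extend them further to smooth functions that are constant far away, keeping $\bar c$ in a compact subset of $[c_-,c_*)$. On $\{|s|\le s_0\}$ we then have
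$$\partial_ts=-\bar V,\qquad N\cdot\nabla\bar V=N\cdot\nabla\bar c=0,\qquad\nabla^2s\,N=0,\qquad\Delta s=-\bar H+O(|s|).\tag{4.1}$$

Put $\xi:=\zeta(s)N$. Here $\zeta$ is smooth, even and nonincreasing in $|s|$, equals $1-s^2$ for $|s|\le s_0$, and vanishes for $|s|\ge2s_0$. Let $e$ be a smooth convex function with $e(r)=r^2/2$ for $r\le1$ and with constant slope $a$ for $r\ge2$. Define
$$r:=c-\bar c,\qquad\omega:=1-\xi\cdot\nu+e(r).$$

**Theorem 4.2.** *There is a constant $C$, depending only on $G$ and the smooth solution, such that every weak solution satisfies*
$$\int\omega\,d\Lambda_t\le C\int\omega\,d\Lambda_0\qquad\text{for a.e. }t\in(0,T).$$
*If the initial values agree, then $E_t=\bar E_t$ up to null sets for all $t\le T$. In that case, for a.e. $t\le T$, $\Lambda_t$ is the image of $\mathcal H^d\llcorner\bar\Gamma_t$ under $x\mapsto(x,N,\bar c)$.*

*Proof.* **Step 1: The relative entropy inequality.** For large $\kappa$, the function $\Phi:=\kappa+e(c-\bar c)-ac$ is an entropy. We use it in (W4) and add $a$ times (W5). We then subtract $\kappa$ times the identity
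$$\int\xi\cdot\nu\,d\Lambda_t-\int\xi\cdot\nu\,d\Lambda_0=\int_0^t\!\!\int\big(V\operatorname{div}\xi+\partial_t\xi\cdot\nu\big)\,d\Lambda_{t'}dt',$$
which follows from (W1) and (W3). For $\mathcal E(t):=\int\big(\kappa(1-\xi\cdot\nu)+e(r)\big)d\Lambda_t$ we obtain
$$\mathcal E(t)\le\mathcal E(0)+\int_0^t\!\!\int(\kappa I_1+I_2)\,d\Lambda_{t'}dt' .\tag{4.2}$$
Here, with $R:=W-P\nabla\bar c$,
$$\begin{aligned}I_1&:=-VH-V\operatorname{div}\xi-\partial_t\xi\cdot\nu,\\ I_2&:=-e'\,(\partial_t\bar c+V\nu\cdot\nabla\bar c)+(\bar ce'+re'-e)\,gH^2-De''\,W\cdot R .\end{aligned}$$

Choose $r_0\in(0,1]$ with $\sup\bar c+r_0<c_*$. Let $\vartheta(r)$ be a smooth cutoff that equals $1$ for $|r|\le r_0/2$ and vanishes for $|r|\ge r_0$. Put $h(r):=r\vartheta(r)$. By (W2) for the fields $\vartheta(r)\bar V\xi$ and $h(r)\nabla[G'(\bar c)]$, the following two functions have $\Lambda_t$-integral zero:
$$\begin{aligned}Z_1&:=\vartheta\,\big(\operatorname{div}_P(\bar V\xi)+\bar VH\,\xi\cdot\nu\big)+\vartheta'\,\bar V\xi\cdot R,\\ Z_2&:=h\,\big(\operatorname{div}_P\nabla[G'(\bar c)]+D(\bar c)H\,\nu\cdot\nabla\bar c\big)+h'D(\bar c)\,\nabla\bar c\cdot R .\end{aligned}$$

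We will estimate in terms of
$$Y:=\sqrt g\,|H-\bar H|,\qquad Q:=\sqrt{De''}\,|R| .$$
The function $De''$ is bounded, and $|V|\le C(1+Y)$. On $\{|r|\le r_0\}$ both $g$ and $De''$ are bounded below, so there $|H|\le C(1+Y)$ and $|R|\le CQ$.

Let $\mathcal G:=\{|s|\le s_0,\ |r|\le r_0/2\}$. Outside $\mathcal G$ we have $\omega\ge1/C$. On $\mathcal G$, the function $\omega$ is bounded and comparable to $s^2+|\nu-N|^2+r^2$. In Steps 2 and 3, $C$ does not depend on $\kappa$.

**Step 2: The geometric terms.** On $\mathcal G$, (4.1) gives $\partial_t\xi=-\zeta'\bar VN-\zeta\nabla\bar V$. Hence
$$\begin{aligned}\operatorname{div}_P(\bar V\xi)-\partial_t\xi\cdot\nu&=\bar V\operatorname{div}\xi+(1-N\cdot\nu)\big(\zeta'\bar V\,N\cdot\nu+\zeta\,\nu\cdot\nabla\bar V\big)-\zeta\bar V\,\nu\cdot\nabla^2s\,\nu\\&=\bar V\operatorname{div}\xi+O(\omega).\end{aligned}$$
It follows that, on $\mathcal G$,
$$I_1+Z_1=-(V-\bar V)(H+\operatorname{div}\xi)-\bar VH(1-\xi\cdot\nu)+O(\omega).$$
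Here $V-\bar V=g\,(H-\bar H)+O(|r|)$ and $\operatorname{div}\xi=-\bar H+O(|s|)$. So the right side is at most $-Y^2+C\sqrt\omega\,Y+C\omega$.

Outside $\mathcal G$, the bounds from Step 1 give $I_1+Z_1\le-Y^2+C(1+Y+Q)$. In both cases,
$$I_1+Z_1\le-\tfrac12Y^2+C\sqrt\omega\,Q+C\omega .\tag{4.3}$$

**Step 3: The concentration terms.** Since $R\cdot\nu=0$, the terms of $I_2+Z_2$ that contain $R$ add up to
$$-Q^2+\big(h'D(\bar c)-e''D(c)\big)\nabla\bar c\cdot R\le-Q^2+C\sqrt\omega\,Q .$$
Indeed, the bracket is $O(|r|)$ for $|r|\le r_0$ and equals $-De''$ otherwise.

The functions $e'$ and $re'-e$ are bounded, because $r$ is bounded below. So the other terms are at most $C(1+Y^2)$, which suffices outside $\mathcal G$. On $\mathcal G$ they equal
$$r\big(\operatorname{div}_P\nabla[G'(\bar c)]-\partial_t\bar c+\bar c\,gH^2\big)+\tfrac12r^2gH^2+r\big(D(\bar c)H-V\big)\,\nu\cdot\nabla\bar c .$$
Equation (1.1b) for $\bar c$ gives
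$$\partial_t\bar c=\operatorname{div}_P\nabla[G'(\bar c)]+\bar c\,g(\bar c)\bar H^2+O(\sqrt\omega).$$
Moreover, $gH^2-g(\bar c)\bar H^2=O(Y^2+Y+|r|)$, and $\nu\cdot\nabla\bar c=O(\sqrt\omega)$ by (4.1). Altogether,
$$I_2+Z_2\le-Q^2+C\sqrt\omega\,Q+CY^2+C\omega .\tag{4.4}$$

**Step 4: Conclusion.** Fix $\kappa\ge2C$, large enough for Step 1. By (4.3), (4.4) and Young's inequality,
$$\kappa(I_1+Z_1)+I_2+Z_2\le C_\kappa\,\omega .$$
The stability estimate follows from (4.2) and Gronwall's lemma.

If the initial values agree, then for a.e. $t$ the measure $\Lambda_t$ is carried by $\{s=0,\ \nu=N,\ c=\bar c\}$. By (W1) and (W3), $\chi_{E_t}(x)$ is locally constant in $(t,x)$ away from the moving surface $\bar\Gamma$. Each component of that region reaches $t=0$, so $E_t=\bar E_t$. Now (W1) shows that the weight of $\Lambda_t$ is $\mathcal H^d\llcorner\bar\Gamma_t$. ∎

## 5 Long-Time Behavior

Let $\gamma=\gamma(d)$ be the constant from Theorem A.2(iv). Statements about $\Lambda_t$ in this section hold outside a null set of times.

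**Lemma 5.1.** *Let $f(c)$ be a test function with $0\le f\le1$, vanishing near $c_*$ in cases* (D) *and* (S). *Then every weak solution satisfies*
$$\Lambda_t(\{f=1\})\le\gamma A(t)^{1/d}\int\big(f|H|+|f'||W|\big)\,d\Lambda_t .$$

*Proof.* The varifold $f\Lambda_t$ is rectifiable by (W6) and Proposition 3.7(i). Its density $\sum_if(c_i)$ is at least $1$ wherever some $f(c_i)$ equals $1$. Its first variation is given by (W2). Now apply Theorem A.2(iv). ∎

**Theorem 5.2.** *Every weak solution with $A_0>0$ behaves as follows.*

*(i) In case* (N), *$\Lambda_t=0$ and $|E_t|=0$ for $t>\dfrac{d\gamma^2}{2g(\infty)}A_0^{2/d}$.*

*(ii) In case* (D), *$A(t)\to0$ and $|E_t|\to0$ as $t\to\infty$.*

*(iii) In case* (S), *put $\varepsilon:=\|c_*-c_0\|_{L^2(\partial^*E_0)}$. There are a constant $C=C(d,G)$ and a set $E_\infty$ such that, with $\ell:=C^{-1}A_0^{-2/d}$,*
$$\int(c_*-c)^2d\Lambda_t\le\varepsilon^2e^{-2\ell t},\qquad|E_t\triangle E_\infty|\le CA_0^{\frac12+\frac1d}\,\varepsilon\,e^{-\ell t}.$$
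*In particular, $|E_\infty|>0$ if $CA_0^{\frac12+\frac1d}\varepsilon<|E_0|$. If (3.13) holds, then $A(t)\to m_0/c_*$.*

*Proof.* **Ad (i).** Lemma 5.1 with $f=1$ gives $\int H^2d\Lambda_t\ge\gamma^{-2}A^{1-2/d}$ as long as $A>0$. By (W4) with $\Phi=1$, the nonincreasing function $A^{2/d}$ then satisfies
$$(A^{2/d})'\le-\frac{2g(\infty)}{d\gamma^2}\quad\text{a.e. on }\{A>0\}.$$
This proves the claim for $\Lambda_t$. The claim for $E_t$ follows from $\operatorname{Per}E_t\le A(t)$.

**Ad (ii).** Let $f=1$ for $c\le L$ and $f=0$ for $c\ge L+1$. By (W5) and Lemma 5.1,
$$A(t)\le\frac{m_0}L+C_L\Big(\int_{\{c\le L+1\}}\big(gH^2+|W|^2\big)d\Lambda_t\Big)^{1/2}.$$
The last integral belongs to $L^1(0,\infty)$ as a function of $t$. Since $A$ is monotone, $\lim A\le m_0/L$ for every $L$. The isoperimetric inequality then gives $|E_t|\to0$.

**Ad (iii).** Put $z:=c_*-c$. Since $g'=-cD$, the function $g$ is comparable to $z$ on $I$. The function $\Phi=z^2$ is an entropy with $\Phi-c\Phi_c\ge c_*z$. Define
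$$y(t):=\int z^2d\Lambda_t,\qquad\mathcal D(t):=\int\big(z^2H^2+|W|^2\big)d\Lambda_t .$$
Then (W4) gives
$$y(t)+C^{-1}\int_s^t\mathcal D\le y(s).\tag{5.1}$$

Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Apply Lemma 5.1 to $f=\psi((z^2-a)/h)$, integrate over $a>0$, and let $h\downarrow0$. This yields
$$y\le\gamma A_0^{1/d}\int\big(z^2|H|+2z|W|\big)d\Lambda_t\le\gamma A_0^{1/d}\sqrt{5y\mathcal D}.$$
So $y\le5\gamma^2A_0^{2/d}\mathcal D$, and (5.1) gives the decay of $y$.

Since $|V|\le Cz|H|$, (5.1) also implies
$$\int_s^{s+1/\ell}\!\!\int|V|\,d\Lambda_tdt\le C\,(A_0/\ell)^{1/2}\,\varepsilon\,e^{-\ell s}.$$
Summing over consecutive intervals and using (W3) proves the convergence of $E_t$, with the stated rate after enlarging $C$. Finally, if (3.13) holds, then
$$0\le c_*A(t)-m_0=\int z\,d\Lambda_t\le\sqrt{A_0\,y(t)}\to0 .\qquad∎$$

## A Appendix

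### A.1 Weak Limits with Varying Measures

**Lemma A.1** ([13, Theorem 4.4.2] and Jensen's inequality). *Let $\beta_j$ be finite measures and let $\pi_j$ be measurable maps into a compact subset of a Euclidean space, with $(\pi_j)_\#\beta_j\to\alpha$. Let $f_j$ be scalar or vector valued functions with $\sup_j\int|f_j|^2d\beta_j<\infty$. Then, along a subsequence, $(\pi_j)_\#(f_j\beta_j)\to f\alpha$ for some $f\in L^2(\alpha)$. For every continuous $\psi\ge0$,*
$$\int\psi|f|^2d\alpha\le\liminf_j\int(\psi\circ\pi_j)|f_j|^2d\beta_j .$$

### A.2 Results for Varifolds and Singular Measures

**Theorem A.2** (Allard [3, 5.5, 6.4, 4.10, 7.1]; for (iv) see also [17]).

*(i) A varifold with locally bounded first variation whose weight has positive density almost everywhere is rectifiable.*

*(ii) A sequence of integral varifolds in an open set, with locally uniformly bounded masses and first variations, has a subsequence converging to an integral varifold.*

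*(iii) Let $\lambda$ be a compactly supported varifold with $\delta\lambda(X)=-\int H\nu\cdot X\,d\lambda$, and let $v$ be smooth. Then*
$$\int_{a_0}^{a_1}\|\delta(\lambda\llcorner\{v<a\})\|(\mathbb R^n)\,da\le\int_{\{v\le a_1\}}\big((a_1-a_0)|H|+|P\nabla v|\big)d\lambda .$$

*(iv) A rectifiable $d$-varifold $\lambda$ in $\mathbb R^n$ with finite weight $\mu$ and density $\Theta$ satisfies*
$$\mu(\{\Theta\ge1\})\le\gamma(d)\,\mu(\mathbb R^n)^{1/d}\,\|\delta\lambda\|(\mathbb R^n).$$

**Theorem A.3** (Menne [18, Theorem 1]). *Almost all of an integral varifold with locally bounded first variation is covered by countably many $C^2$-submanifolds of the same dimension. On each of them, the classical mean curvature vector agrees almost everywhere with the generalized one, which is defined by the absolutely continuous part of the first variation.*

**Theorem A.4** (De Philippis and Rindler [6, Corollary 1.13]). *Let $T_1,\dots,T_m$ be $\mathbb R^m$-valued Radon measures on an open subset of $\mathbb R^m$ whose divergences are Radon measures. Let $\alpha$ be a Radon measure that is singular with respect to Lebesgue measure. Then the densities $dT_i/d\alpha$ are linearly dependent $\alpha$-almost everywhere.*
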